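\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fr}{\mathfrak}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\eBG}{eBG}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{The Exponent in the Enhanced Bishop-Gromov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The enhanced Bishop-Gromov bound of Brown and Freedman estimates the volume of balls in a homogeneous space using all the Ricci eigenvalues, but it has the same exponential rate as the classical bound. We improve it by an exponentially decaying factor, at all radii and up to a dimensional constant, for every non-Einstein homogeneous space with a negative Ricci direction. The constant is necessary: without it the enhanced bound fails on some non-unimodular groups. We then find the optimal growth exponent for homogeneous spaces under arbitrary lower bounds on the Ricci and scalar curvatures, in every dimension $d\ge3$. For split solvable groups we find the optimal exponent under lower bounds on all partial sums of the Ricci spectrum.
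\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Introduction for physicists}

In a homogeneous space, the volume $\vol(t)$ of a ball depends only on its radius $t$. When some directions are negatively curved, it may grow like $e^{ht}$. The Bishop-Gromov (BG) theorem limits $h$ using the most negative Ricci eigenvalue alone. We ask:
\[
\textbf{question:}\quad\text{how much do the other Ricci eigenvalues lower the exponent?}
\]
Here are three 3-dimensional spaces, for each of which BG gives $h\le 2$:
\[
\begin{array}{lll}
\HH^3: & \Ric=\operatorname{diag}(-2,-2,-2), & h=2,\\
\HH^2\times\R: & \Ric=\operatorname{diag}(-2,-2,0), & h=\sqrt2,\\
\mathrm{Sol}: & \Ric=\operatorname{diag}(-2,0,0), & h=1.
\end{array}
\]
They suggest that any anisotropy of the Ricci tensor costs a definite part of the exponent. We will prove that it does.

Throughout, $M$ is a connected homogeneous Riemannian manifold of dimension $d=n+1\ge3$, with base point $o$. The eigenvalues of $-\Ric$ are $\lambda_1\ge\dots\ge\lambda_d$, and
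\[
\Lambda_k=\lambda_1+\dots+\lambda_k,\qquad \Lambda_d=-\Scal,\qquad
h(M)=\limsup_{t\to\infty}\frac{\log\vol(t)}{t}.
\]

\subsubsection{The enhanced Bishop-Gromov bound}

Let $\sn(k,\cdot)$ solve $j''+kj=0$ with $j(0)=0$, $j'(0)=1$, and set it to zero after its first positive zero. Let $\sigma$ be the standard measure on the unit sphere of $T_oM$. Brown and Freedman introduced
\[
\eBG(t)=\int_0^t\!\int\sn\Bigl(\frac{\Ric(v,v)}{n},r\Bigr)^{n}d\sigma(v)\,dr ,
\]
and their main theorem \cite[Theorem 5]{BF1} asserts that $\vol(t)\le\eBG(t)$. As they point out, when $\lambda_1>0$ this bound has exponent $\sqrt{n\lambda_1}$, the same as BG.

\subsubsection{New bound at all radii}

Suppose $\lambda_1>0$, and measure the anisotropy by
\begin{equation}\label{eq:delta}
\delta=\min\Bigl\{\sqrt{\lambda_1},\ \frac{1}{\sqrt{\lambda_1}}\sum_{i=1}^d(\lambda_1-\lambda_i)\Bigr\},
\end{equation}
which vanishes only for Einstein spaces. Theorem~\ref{thm:all} gives positive constants $C_d,c_d$ such that
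\begin{equation}\label{eq:new}
\textbf{new bound:}\qquad \vol(t)\le C_d\,e^{-c_d\delta t}\,\eBG(t)\qquad\text{for all }t>0 .
\end{equation}
The linear dependence of the rate on $\delta$ is optimal. The prefactor cannot be dropped either. Indeed, Theorem~\ref{thm:counter} shows that $\vol(t)/\eBG(t)$ can be arbitrarily large in high dimensions. Thus \cite[Theorem 5]{BF1} needs an additional hypothesis, such as unimodularity of the isometry group. Eq.~\ref{eq:new} needs none.

\subsubsection{The optimal exponent}

For $a\in\R^n$ put
\[
\eta(a)=\sum_i\max(a_i,0),\qquad \tau(a)=\sum_i a_i .
\]
For $\lambda\ge0$ and $S\in\R$ define
\begin{equation}\label{eq:hd}
h_d(\lambda,S)=\max\Bigl(\bigl\{\sqrt{(d-3)\lambda}\bigr\}\cup\bigl\{\eta(a):\ |a|^2\le\lambda,\ \ |a|^2+\tau(a)^2\le S\bigr\}\Bigr).
\end{equation}
Theorem~\ref{thm:opt} says that
\[
\textbf{optimal exponent:}\qquad \Ric\ge-\lambda,\ \ \Scal\ge-S\quad\Longrightarrow\quad h(M)\le h_d(\lambda,S),
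\]
and that some homogeneous space attains equality for every $d$, $\lambda$ and $S$. For $d\ge5$ and $\lambda\le S\le d\lambda$, the value is
\begin{equation}\label{eq:closed}
h_d=\max\left\{\sqrt{(d-3)\lambda},\ \frac{(d-2)\sqrt{S-\lambda}+\sqrt{(d-2)(d\lambda-S)}}{d-1},\ \sqrt{\frac{(d-1)S}{d}}\right\}.
\end{equation}

\subsection{Introduction for mathematicians}

The number $h(M)$ is the volume entropy. Our comparison spaces are the solvable groups
\begin{equation}\label{eq:model}
M_a=\R\ltimes\R^n,\qquad ds^2=dz^2+\sum_{i=1}^ne^{2a_iz}dx_i^2 ,
\end{equation}
together with $\HH^{d-2}\times\mathbb S^2$. A Lie group is \emph{split solvable} if it is solvable and every $\ad X$ has real eigenvalues. For these groups, Theorem~\ref{thm:split} gives an optimal comparison using the whole spectrum: there is a model with
\[
h(M)\le h(M_a)\qquad\text{and}\qquad \Lambda_k(M_a)\le\Lambda_k(M)\quad(1\le k\le d).
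\]

The closest earlier work is the sequel \cite{BF2} by Brown and Freedman. It lowers the late-time exponent for homogeneous spaces of nonpositive sectional curvature, using the Riemann tensor and its derivative. It gives a gain when the sectional curvatures through the most negative Ricci direction are unequal. We assume nothing about sectional curvature and use only Ricci eigenvalues. On the other hand, \cite{BF2} can distinguish Einstein spaces, which no bound of our kind can do.

Kwong \cite{Kw} developed coefficient shuffling for measure-preserving flows, and obtained Ricci-spectrum bounds for closed manifolds. Volume growth under positive scalar curvature and a lower Ricci bound is treated in \cite{KZ,Ko}, among other recent papers. For universal covers of closed manifolds, maximal and almost maximal entropy are studied in \cite{LW,CRX}. In that setting a scalar curvature bound alone does not give the hyperbolic entropy bound \cite{KSX}. The entropy of Sol was found by Kopczy\'nski and Schwartz \cite{Sc}, and that of the family \eqref{eq:model} was studied by Garc\'ia-Lara \cite{GL}.

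Several of our tools are borrowed. Smoothing a distance function and applying Bochner's formula comes from Cheeger--Colding \cite{CC} and, in parabolic form, Colding--Naber \cite{CN}. Liouville averaging is used in \cite{BF1,Kw,KZ}. Our covering count is modelled on Bowen's \cite{Bo}. Volume densities of nilpotent orbits and minimal vectors are standard in the study of Einstein metrics with symmetry \cite{BL,He}.

\subsection{Heuristic proof overview}

To grow at the BG rate, geodesics must do two things. They must point along the most negative Ricci direction, and they must spread equally in all transverse directions. The contracted Bianchi identity says that the two demands conflict unless the space is Einstein. Section~\ref{sec:analysis} makes this quantitative, and Eq.~\ref{eq:new} follows.

For the exact exponent we use symmetry instead. Exponential growth comes from Killing fields that are stretched by an isometry. If $p$ of them are stretched, the Raychaudhuri equation allows a rate of at most $\sqrt{p\lambda}$. Either $p\le d-3$, which gives the first entry of Eq.~\ref{eq:hd}, or there are so many such fields that $M$ can be identified. This is carried out in Section~\ref{sec:killing}.

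\section{Turning and shear}\label{sec:analysis}

In this section we scale so that $\lambda_1=n$, and set
\[
T=\Ric+ng\ge0,\qquad \nu=\tr T,\qquad \nu_0=\min(1,\nu).
\]
Positive constants $c,C$ depend only on $d$ and may change from line to line. By Bishop-Gromov,
\begin{equation}\label{eq:BG}
\vol(t)\le Ce^{n(t-r)}\vol(r)\qquad(1\le r\le t).
\end{equation}

\subsection{Short-time lemma}

Let $0=T_1\le\dots\le T_d$ be the eigenvalues of $T$, and let $m(y)=\sigma\{v:T(v,v)\le y\}$. Then
\begin{equation}\label{eq:m}
c\prod_{i=2}^d\beta_i\le m(y)\le C\prod_{i=2}^d\beta_i,\qquad \beta_i=\min\bigl(1,\sqrt{y/T_i}\bigr),
\end{equation}
where $\beta_i=1$ if $T_i=0$. Indeed, the cone from the origin over this set lies in the box $|v_i|\le\beta_i$. Its projection along the first axis contains the box $|v_i|\le\beta_i/d$, $i\ge2$.

\begin{lemma}\label{lem:short}
We have $\vol(t)\le C\eBG(t)$ for $t\le1$, and $\vol(1)\le Cm(1)$.
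\end{lemma}

\begin{proof}
Let $\gamma_v$ be the geodesic with initial velocity $v$, and write $T_v(r)=T(\gamma_v'(r),\gamma_v'(r))$. For $r\le1$, the geodesic flow preserves Liouville measure and takes vectors based in the unit ball to vectors based in the ball of radius 2. By homogeneity,
\begin{equation}\label{eq:liou}
\sigma\{v:T_v(r)\le y\}\le\frac{\vol(2)}{\vol(1)}\,m(y)\le Cm(y).
\end{equation}

Let $E_\ell$ be the set of $v$ for which $\gamma_v$ minimizes on $[0,\ell]$, where $\ell\le1$. For $v\in E_\ell$, the second variation formula gives
\[
\int_0^\ell\sin^2(\pi r/\ell)\,T_v(r)\,dr\le \frac{n\pi^2}{2\ell}+\frac{n\ell}{2}.
\]
Hence $T_v(r)\le C\ell^{-2}$ on at least half of $[\ell/4,3\ell/4]$. Fubini's theorem and Eqs.~\ref{eq:m} and \ref{eq:liou} give $\sigma(E_\ell)\le Cm(\ell^{-2})$. The polar Jacobian is at most $\sinh^n\ell$, so for $t\le 1$
\[
\vol(t)\le C\int_0^t\ell^n\,m(\ell^{-2})\,d\ell .
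\]
If $T(v,v)\le\ell^{-2}$, then $\sn(\Ric(v,v)/n,\ell)\ge\ell\sin1$. This proves the first claim. The second follows from $m(\ell^{-2})\le C\ell^{-n}m(1)$.
\end{proof}

\subsection{Bianchi lemma}

\begin{lemma}\label{lem:bianchi}
For $t\ge1$ we have $\vol(t)\le C\vol(1)\,e^{(n-c\nu_0)t}$.
\end{lemma}

\begin{proof}
By Eq.~\ref{eq:BG} we may assume $\nu>0$. Let $\rho$ be the distance from $o$, and put $\phi=\cosh\rho$. Then $|\nabla\phi|^2=\phi^2-1$ almost everywhere. By Laplacian comparison,
\[
\mu=(n+1)\phi-\Delta\phi
\]
is a nonnegative Radon measure. Fix $0<\kappa\le\frac12$ and $0<\epsilon\le1$, and set
\[
s=n-\kappa,\qquad \psi=\frac{\phi^{-1-s}}{1+\epsilon\phi},\qquad \omega=\frac\psi\phi,\qquad I=\int\psi\phi,\qquad D=\int\psi\,d\mu .
\]
Unmarked integrals are over $M$ with respect to volume. The factor $1+\epsilon\phi$ makes $I$ finite. As a function of $\phi$, the weight satisfies $\psi'\le-(1+s)\psi/\phi$. Integration by parts therefore gives
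\begin{equation}\label{eq:upperD}
D=\int\bigl((n+1)\phi\psi+\psi'\cdot(\phi^2-1)\bigr)\le\kappa I+(1+s)\int\omega\le\kappa I+C\vol(1),
\end{equation}
where the last step uses Eq.~\ref{eq:BG}. We will prove the opposite estimate
\begin{equation}\label{eq:lowerD}
D\ge c_0\nu_0I,\qquad c_0=c_0(d)\in(0,1].
\end{equation}

\emph{Step 1: smoothing.} Let $A=n+3$. If $F>0$ and $|\nabla\log F|\le A$, then
\begin{equation}\label{eq:heat}
cF\le e^{t\Delta}F\le CF\qquad(0\le t\le1).
\end{equation}
To see this, let $\rho_x$ be the distance from $x$. Laplacian comparison gives $\Delta\cosh^A\rho_x\le A(A+n)\cosh^A\rho_x$, and so $(e^{t\Delta}e^{A\rho_x})(x)\le C$. This is the upper bound, and the lower bound follows by Jensen's inequality. Eq.~\ref{eq:heat} applies to $\psi$ and $\omega$.

For $0<t\le1$ put
\[
\phi_t=e^{-(n+1)t}e^{t\Delta}\phi,\qquad u_t=\phi-\phi_t,\qquad \Sigma_t=\Hess\phi_t-\phi_tg,\qquad \omega_t=e^{(1-t)\Delta}\omega .
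\]
Then $\partial_t\phi_t=\tr\Sigma_t=-e^{-(n+1)t}e^{t\Delta}\mu\le0$. Thus $0\le u_t\le\phi$. By symmetry of the heat kernel and Eq.~\ref{eq:heat},
\begin{equation}\label{eq:u}
\int\psi u_t\le CD .
\end{equation}

The integrations by parts below are justified as follows. Since $M$ has bounded geometry, heat kernel estimates give $|\nabla\phi_t|=O(\phi)$ and $|\nabla\omega_t|=O(\omega)$ uniformly for $0<t<1$. Higher derivatives obey the same bounds locally uniformly in $t$, and $\nabla\phi_t\to\nabla\phi$ in $L^2_{\rm loc}$ as $t\to0$. The terms produced by a cutoff thus have integrands $O(\omega\phi^2)=O(e^{-(n+1/2)\rho})$, and vanish in the limit. These $O$-constants may depend on $M$ and $\epsilon$, but they do not enter the estimates.

\emph{Step 2: Bochner's formula.} The function $Q_t=\phi_t^2-1-|\nabla\phi_t|^2$ vanishes at $t=0$ and satisfies
\[
(\partial_t-\Delta)Q_t=2|\Sigma_t|^2+2T(\nabla\phi_t,\nabla\phi_t)+4\phi_t\,\partial_t\phi_t .
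\]
Set $E_t=\int\omega\bigl(|\Sigma_t|^2+T(\nabla\phi_t,\nabla\phi_t)\bigr)$. Integrate the identity against $\omega_t$ over $M\times(0,1)$. By Eq.~\ref{eq:heat} and $\phi_t\le\phi$,
\[
c\int_0^1E_t\,dt\le\int\omega Q_1+C\int\psi u_1 .
\]
Also $Q_1=(\phi_1^2-\phi^2)+(|\nabla\phi|^2-|\nabla\phi_1|^2)\le2\ip{\nabla\phi}{\nabla u_1}$, and
\[
\int\omega\ip{\nabla\phi}{\nabla u_1}
=\int\omega u_1\,d\mu-(n+1)\int\psi u_1-\int u_1\ip{\nabla\phi}{\nabla\omega}
\le D+C\int\psi u_1 .
\]
By Eq.~\ref{eq:u}, there is a time $t\in(0,1)$ with $E_t\le CD$. Fix this time.

\emph{Step 3: the Bianchi identity.} The scalar curvature is constant, so $\operatorname{div}T=0$. Hence
\[
0=\int\operatorname{div}(\psi\,T\nabla\phi_t)=\int\bigl(T(\nabla\psi,\nabla\phi_t)+\psi\ip{T}{\Sigma_t}+\nu\psi\phi_t\bigr).
\]
Since $T\ge0$, we have $|T|\le\nu$ and $|T(\nabla\psi,\nabla\phi_t)|\le C\sqrt\nu\,\psi\,T(\nabla\phi_t,\nabla\phi_t)^{1/2}$. Divide by $\nu$ and apply Cauchy--Schwarz, using $\psi^2=\omega\cdot\psi\phi$. Together with Eq.~\ref{eq:u}, this gives
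\[
I-CD\le\int\psi\phi_t\le C\sqrt{IE_t/\nu_0}\le C\sqrt{ID/\nu_0}.
\]
Eq.~\ref{eq:lowerD} follows.

\emph{Step 4: volumes.} Take $\kappa=c_0\nu_0/2$. Eqs.~\ref{eq:upperD} and \ref{eq:lowerD} give $\kappa I\le C\vol(1)$. Let $\epsilon\to0$ and use $\phi\le e^\rho$. For any $t\ge1$, Eq.~\ref{eq:BG} yields
\[
C\vol(1)\ge\kappa\int e^{-s\rho}\ge\kappa s\int_1^te^{-sr}\vol(r)\,dr\ge c\,e^{-nt}\vol(t)\,(e^{\kappa t}-e^\kappa).
\]
Since $e^{-nt}\vol(t)e^\kappa\le C\vol(1)$ as well, the lemma follows.
\end{proof}

\section{Expanding Killing fields}\label{sec:killing}

In this section $M$ is simply connected, and constants may depend on $M$.

\subsection{Simple example: the model spaces}\label{sec:models}

On $M_a$, the eigenvalues of $-\Ric$ are $|a|^2$ in the $z$-direction and $a_i\tau(a)$ in the $x_i$-direction. So $-\Scal=|a|^2+\tau(a)^2$.

Consider the set where $t-1\le z\le t$, where $|x_i|\le1$ if $a_i>0$, and where $|x_i|\le e^{-a_iz}$ if $a_i\le0$. Its volume is at least $e^{\eta(a)(t-1)}$. It lies within distance $t+2\sqrt n$ of the origin: move first in the $x_i$ with $a_i>0$, then in $z$, then in the other $x_i$. Therefore
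\begin{equation}\label{eq:lower}
h(M_a)\ge\eta(a).
\end{equation}

Suppose $\eta=\eta(a)>0$ and $\tau=\tau(a)\ge0$, and that $a$ has $p$ positive entries. Let $\bar a$ be obtained by replacing these by their average, and the other $q=n-p$ entries by theirs. This preserves $\eta$ and $\tau$, and
\[
|\bar a|^2=\frac{\eta^2}p+\frac{(\eta-\tau)^2}q\le|a|^2 .
\]
Terms involving $q$ are omitted when $q=0$. Since $\tau\le\eta$, the eigenvalues of $-\Ric$ on $M_{\bar a}$ are, in decreasing order,
\begin{equation}\label{eq:spec}
|\bar a|^2,\qquad \frac{\tau\eta}p\ \ (p\text{ times}),\qquad -\frac{\tau(\eta-\tau)}q\ \ (q\text{ times}).
\end{equation}

\subsection{Covering lemma}

Let $\fr g$ be a transitive Lie algebra of Killing fields, $G$ its simply connected group, and $\fr h$ the isotropy algebra at $o$. Give $G$ a left-invariant metric for which evaluation $\fr h^\perp\to T_oM$ is an isometry. The orbit map $G\to M$ is then a Riemannian submersion. Write $|x|$ for the distance from $x\in G$ to the identity, and $G_L=\{|x|\le L\}$.

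Take a Levi decomposition $\fr g=\fr s\ltimes\fr r$ and an Iwasawa decomposition $\fr s=\fr k+\fr a+\fr u$. The solvable algebra
\[
\fr b=\fr a+\fr u+\fr r
\]
generates a closed simply connected subgroup $B_0$. The center of the Levi subgroup is finitely generated and is cocompact in the subgroup generated by $\fr k$. It has finite image under $\Ad_G$, because connected linear semisimple groups have finite center. So it has a finite-index free abelian subgroup $\Gamma$ that is central in $G$. The closed subgroup $B=\Gamma\times B_0$ is cocompact in $G$.

For $b\in B$, let $\chi(b)$ be the sum of $\log\max(1,|\zeta|)$ over the eigenvalues $\zeta$ of $\Ad b$ on $\fr b$. Only the eigenvalues on $\fr n=[\fr b,\fr b]$ contribute.

\begin{lemma}\label{lem:cover}
If $\chi(b)\le H|b|$ for all $b\in B$, with $H\ge0$, then $h(M)\le H$.
\end{lemma}

\begin{proof}
The group $N=\exp\fr n$ is closed, simply connected and nilpotent. Let $\pi:B\to B/N\cong\mathbb Z^r\times\R^k$ be the projection. Choose compact sets $Q\subset G$ and $Q'\subset B$, both containing the identity, such that $G=BQ$ and $\pi(Q')$ contains the unit ball. Put $Q_1=Q'Q$.

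Fix $L\ge1$; constants below do not depend on $L$. We have $Q_1G_L\subset(B\cap G_{L+C})Q$. Cutting a geodesic into unit steps shows that each element of $B\cap G_{L+C}$ is a product of $O(L)$ elements of a fixed compact subset of $B$. So its image under $\pi$ has norm $O(L)$. Choose $F\subset B\cap G_{L+C}$ with $\#F\le CL^{r+k}$ such that $\pi(F)$ is 1-dense in $\pi(B\cap G_{L+C})$. Then
\begin{equation}\label{eq:step}
Q_1G_L\subset F\,\Omega\,Q_1
\end{equation}
for a compact set $\Omega\subset N$ depending on $L$.

We next choose a box in $N$ so large that $\Omega$ is negligible. Take a chain of ideals of $\fr b$,
\[
\fr n=\fr n_1\supset\fr n_2\supset\dots\supset0,
\]
with irreducible quotients, and split $\fr n_j=V_j\oplus\fr n_{j+1}$. By Lie's theorem, $[\fr n,\fr n_j]\subset\fr n_{j+1}$, and $B$ acts on $\fr n_j/\fr n_{j+1}\cong V_j$ by similarities of some Euclidean norm. Use the coordinates $(x_j)\mapsto\exp(\sum_jR^{3^j}x_j)$ on $N$, with $x_j\in V_j$. Note that $3^i+3^j<3^l$ when $l>\max(i,j)$. Hence, as $R\to\infty$:
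\begin{itemize}
\item the group law converges locally uniformly to addition;
\item conjugation by each $f^{-1}$, $f\in F$, converges to its block-diagonal part;
\item $\Omega$ shrinks to the origin.
\end{itemize}

Let $U=\{|x_j|\le1\text{ for all }j\}$, and let $\theta_j$ be the similarity ratio of $f^{-1}$ on $V_j$. For large $R$, the set $f^{-1}Uf\,\Omega$ lies in the box $\{|x_j|\le\theta_j+1\}$. This box has a $\frac12$-net, independent of $R$, with at most $Ce^{\chi(f^{-1})}$ points. For large $R$, the left translates of $U$ by these points cover it. Fix such an $R$.

By Eq.~\ref{eq:step}, $UQ_1G_L\subset\bigcup_{f\in F}f\,(f^{-1}Uf\,\Omega)\,Q_1$. So $UQ_1G_L$ is covered by at most
\[
J=CL^{r+k}e^{H(L+C)}
\]
left translates of $UQ_1$. By induction, $G_{jL}=(G_L)^j$ is covered by at most $J^j$ translates. Projecting to $M$ gives $h(M)\le(\log J)/L$. Now let $L\to\infty$.
\end{proof}

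\subsection{Expansion lemma}

In this subsection and the next, $\fr g$ is the algebra of \emph{all} Killing fields. Isotropy groups are compact, so $\ad Y$ is semisimple with imaginary eigenvalues for $Y\in\fr h$. Also, $\fr h$ contains no nonzero ideal of $\fr g$. By Lie's theorem, $\ad Y$ is nilpotent for $Y\in\fr n$. Thus $\fr n\cap\fr h$ is central, and hence zero. The same argument works at every point, so
\begin{equation}\label{eq:free}
\text{nonzero fields in $\fr n$ vanish nowhere.}
\end{equation}
For $X\in\fr b$, let $\fr w(X)\subset\fr n$ be the sum of the generalized eigenspaces of $\ad X|_{\fr b}$ whose eigenvalues have positive real part. It is a subalgebra. Put $p(X)=\dim\fr w(X)$.

\begin{lemma}\label{lem:expand}
(a) If $p(X)>0$, then $X(o)$ is not the value at $o$ of a field in $\fr w(X)$.

(b) If $\Ric\ge-\lambda$ with $\lambda\ge0$, and $p(X)\le p$ for all $X\in\fr b$, then $h(M)\le\sqrt{p\lambda}$.
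\end{lemma}

\begin{proof}
Suppose $\fr w=\fr w(X)\ne0$. Let $Y_1,\dots,Y_{p(X)}$ be a basis of $\fr w$, and let $W=\exp\fr w\subset\operatorname{Isom}(M)$. By Eq.~\ref{eq:free}, the function
\[
f=\log|Y_1\wedge\dots\wedge Y_{p(X)}|
\]
is smooth. It is $W$-invariant, since $W$ acts unipotently on $\fr w$. For $b=z\exp X$ with $z\in\Gamma$, we have $\det(\Ad b|_{\fr w})=e^{\chi(b)}$. Therefore
\begin{equation}\label{eq:f}
f(bx)=f(x)-\chi(b).
\end{equation}
Applying this to $\exp(tX)$ shows that $f$ has nonzero derivative along $X$. This proves (a).

The map $\ad$ is injective on $\fr w$, because $\ad X$ is invertible there. Its values are nilpotent, so $Y\mapsto e^{\ad Y}$ is proper on $\fr w$. Hence $W$ is closed in $\operatorname{Isom}(M)$, and $Wo$ is a closed submanifold.

Let $\gamma:[0,\ell]\to M$ be a shortest geodesic from $Wo$ to $b^jo$. Then $\ell\le j|b|$, and Eq.~\ref{eq:f} forces $\ell\to\infty$ as $j\to\infty$. The distance from $Wo$ is $W$-invariant, and is smooth near $\gamma((0,\ell))$. Its Hessian $\mathcal U$ therefore satisfies $\mathcal UY_i=\nabla_{\gamma'}Y_i$. It follows that $(f\circ\gamma)'$ is the trace of $\mathcal U$ on the span of the $Y_i$, so
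\[
|(f\circ\gamma)'|\le\sqrt p\,|\mathcal U| .
\]
The Raychaudhuri equation gives $(\tr\mathcal U)'+|\mathcal U|^2\le\lambda$. Riccati comparison, run forwards and backwards, bounds $|\tr\mathcal U|$ on $[1,\ell-1]$ independently of $\ell$. Thus $\int_1^{\ell-1}|\mathcal U|^2\le\lambda\ell+C$.

On the first and last unit intervals, $f$ changes by a bounded amount, by $W$-invariance and Eq.~\ref{eq:f}. Cauchy--Schwarz now gives
\[
j\chi(b)\le C+\sqrt{p\ell(\lambda\ell+C)} .
\]
Letting $j\to\infty$ yields $\chi(b)\le\sqrt{p\lambda}\,|b|$. This also holds when $\fr w=0$. The exponential map of a connected solvable Lie group has dense image \cite{HM}, so by continuity the inequality holds on all of $B$. Lemma~\ref{lem:cover} gives (b).
\end{proof}

\subsection{Structure lemma}

\begin{lemma}\label{lem:structure}
Suppose $p(X)\ge d-2$ for some $X\in\fr b$. Then either $M$ is a solvable Lie group with a left-invariant metric, or $\fr g=\fr{sl}_2(\R)$ and $M=G$.
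\end{lemma}

\begin{proof}
For a subspace $V\subset\fr g$, write $V(o)$ for its space of values at $o$. Suppose first that $\fr b(o)=T_oM$. By Eq.~\ref{eq:free}, $\fr b\cap\fr h$ has a complement in $\fr b$ containing $\fr n$. This complement is a solvable algebra of dimension $d$. Its simply connected group covers $M$, and so equals $M$.

Otherwise Lemma~\ref{lem:expand}(a) gives $\dim\fr b(o)=d-1$ and $\dim\fr w=d-2$, where $\fr w=\fr w(X)$. The projection $\bar{\fr h}$ of $\fr h$ to $\fr s$ is the algebra of a compact group of inner automorphisms. So it is conjugate into $\fr k$, and it meets $\fr a+\fr u$ trivially. Consequently
\[
d-1=\dim\fr a+\dim\fr u+\dim\fr r(o),\qquad d=\dim\fr s-\dim\bar{\fr h}+\dim\fr r(o).
\]
A conjugate of $\bar{\fr h}$ thus has codimension one in the compact algebra $\fr k$. Such a subalgebra is an ideal containing $[\fr k,\fr k]$. In particular $\fr k$ has nonzero center, so $\fr s$ is noncompact and $\dim\fr a\ge1$.

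Put $\fr r_+=\fr w\cap\fr r$. Since $\fr w\subset\fr u+\fr r$, Eq.~\ref{eq:free} gives
\[
d-2\le\dim\fr u+\dim\fr r_+\le\dim\fr u+\dim\fr r(o)=d-1-\dim\fr a .
\]
Hence $\dim\fr a=1$ and $\fr r=\fr r_+\oplus(\fr r\cap\fr h)$.

The contracting subspace $\fr r_-$ of $\ad X|_{\fr r}$ also lies in $\fr n$. So $\fr r_+\oplus\fr r_-$ injects into $\fr r(o)$, which forces $\fr r_-=0$. The functional $Y\mapsto\tr(\ad Y|_{\fr r})$ vanishes on $\fr s$, on $\fr r_+$ and on $\fr r\cap\fr h$. It therefore vanishes at $X$, which forces $\fr r_+=0$. Now $\fr r$ is an ideal inside $\fr h$, so $\fr r=0$. Compact simple ideals of $\fr g$ lie in every conjugate of $[\fr k,\fr k]$, hence in $\fr h$, and also vanish.

Thus $\fr g$ is simple of real rank one, and $\fr k$ has nonzero center. This means that $\fr g=\fr{su}(m,1)$ and, after conjugation, $\fr h=\fr{su}(m)$.

If $m\ge2$, the isotropy representation is the sum $\R\oplus\mathbb C^m$ of two inequivalent real irreducibles. Every invariant inner product on it is also invariant under the center of $\fr k$. That center then acts isometrically on $M$ from the right, giving a nonzero Killing field that commutes with $\fr g$. This is impossible, since $\fr g$ is simple and contains all Killing fields. So $m=1$ and $\fr h=0$.
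\end{proof}

\subsection{Solvable lemma}

Now let $M=G$ be a solvable group with a left-invariant metric. Let $\alpha_1,\dots,\alpha_d\in\fr g^*$ be the real parts of the weights of its adjoint representation. Choose a unit vector $v$ maximizing $\sum_i\max(\alpha_i(v),0)$, and call the maximum $\eta$.

\begin{lemma}\label{lem:solv}
We have $h(M)\le\eta$. If $\eta>0$, then
\begin{equation}\label{eq:rho}
\sum_{i:\,\alpha_i(v)>0}\alpha_i=\eta\ip{v}{\cdot\,},
\end{equation}
and $v^\perp\supset[\fr g,\fr g]$. In that case the real parts $a=(a_1,\dots,a_n)$ of the eigenvalues of $\ad v|_{v^\perp}$ satisfy
\[
\eta(a)=\eta,\qquad\tau(a)\ge0,\qquad|a|^2\le\Lambda_1,\qquad|a|^2+\tau(a)^2\le\Lambda_d .
\]
\end{lemma}

\begin{proof}
Here $B=G$, and each $\alpha_i$ integrates to a homomorphism $G\to\R$. Integrating along a shortest path gives $\chi(b)\le\eta|b|$, so Lemma~\ref{lem:cover} applies.

The left side of Eq.~\ref{eq:rho} is a linear functional that is at most $\eta$ on the unit sphere and equals $\eta$ at $v$. This proves Eq.~\ref{eq:rho}. Weights vanish on $[\fr g,\fr g]$, so $v\perp[\fr g,\fr g]$. Comparing $v$ with $-v$ gives $\tau(a)\ge0$.

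Let $P$ be the symmetric part of $\ad v|_{v^\perp}$. Schur triangularization gives $\tr P^2\ge|a|^2$. By Milnor's formulas \cite[Lemmas 2.3 and 5.6]{Mi},
\[
\Ric(v,v)=-\tr P^2,\qquad \Scal=\Scal(v^\perp)-\tr P^2-(\tr P)^2 .
\]
Left-invariant metrics on solvable groups have nonpositive scalar curvature \cite[Theorem 3.1]{Mi}. So $\Scal(v^\perp)\le0$, and both inequalities follow.
\end{proof}

\section{Geometry: the improved bounds}

\subsection{Homogeneous spaces at all radii}

\begin{thm}\label{thm:all}
For each $d\ge3$ there are $C_d,c_d>0$ such that every $d$-dimensional homogeneous space with $\lambda_1>0$ satisfies
\[
\vol(t)\le C_d\,e^{-c_d\delta t}\,\eBG(t)\qquad\text{for all }t>0,
\]
where $\delta$ is given by Eq.~\ref{eq:delta}.
\end{thm}

\begin{proof}
The statement is scale invariant, so take $\lambda_1=n$ and use the conventions of Section~\ref{sec:analysis}. Then $c\nu_0\le\delta\le C\nu_0$. For $t\le1$, apply Lemma~\ref{lem:short}.

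For $t\ge1$, restrict the integral defining $\eBG(t)$ to $t-\frac12\le r\le t$ and $T(v,v)\le1/t$. There $\sn(\Ric(v,v)/n,r)\ge\sn(-1+\frac1{nt},r)\ge ce^t$. By Eq.~\ref{eq:m},
\[
\eBG(t)\ge c\,e^{nt}m(1/t)\ge c\,e^{nt}m(1)\,(1+\nu_0t)^{-n/2}.
\]
Lemmas~\ref{lem:short} and \ref{lem:bianchi} give $\vol(t)\le Cm(1)e^{(n-c\nu_0)t}$. Divide, and absorb $(1+\nu_0t)^{n/2}$ into half of the exponential gain.
\end{proof}

\subsection{The optimal exponent for homogeneous spaces}

\begin{thm}\label{thm:opt}
Let $d\ge3$, $\lambda\ge0$ and $S\in\R$. Among all $d$-dimensional homogeneous spaces with $\Ric\ge-\lambda$ and $\Scal\ge-S$, the largest volume entropy is exactly $h_d(\lambda,S)$. It is attained by a model $M_a$, or by the product of a round 2-sphere with a hyperbolic or Euclidean space.
\end{thm}

\begin{proof}
Passing to the universal cover cannot decrease the volume of balls, so let $M$ be simply connected. If $p(X)\le d-3$ for all $X\in\fr b$, then Lemma~\ref{lem:expand} gives $h(M)\le\sqrt{(d-3)\lambda}$. Otherwise Lemma~\ref{lem:structure} leaves two cases.

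If $M$ is a solvable group, apply Lemma~\ref{lem:solv}. Either $h(M)=0$, or $h(M)\le\eta(a)$ for a vector $a$ admissible in Eq.~\ref{eq:hd}.

In the other case $M=\widetilde{\mathrm{SL}}_2(\R)$. By \cite[\S4]{Mi}, there is an orthonormal basis with
\[
[e_2,e_3]=c_1e_1,\qquad[e_3,e_1]=c_2e_2,\qquad[e_1,e_2]=-c_3e_3,\qquad c_1\ge c_2>0,\quad c_3>0,
\]
and
\[
-\Scal=\tfrac12(c_1-c_2-c_3)^2+2c_1c_3 .
\]
Consider the auxiliary inner product defined by the Killing form and the Cartan involution fixing $e_3$. With respect to it, the symmetric part of $\ad(\sum y_ie_i)$ is $\ad(y_1e_1+y_2e_2)$. Its operator norm is $\sqrt{c_3(c_2y_1^2+c_1y_2^2)}\le\sqrt{c_1c_3}\,|y|$. Since $\dim\fr n=1$,
\[
\chi(b)\le\log\|\Ad b\|\le\sqrt{c_1c_3}\,|b| .
\]
Lemma~\ref{lem:cover} gives $2h(M)^2\le S$, and Lemma~\ref{lem:expand} with $p=1$ gives $h(M)^2\le\lambda$. So $a=(h(M),0)$ is admissible in Eq.~\ref{eq:hd}. This proves the upper bound.

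For attainment, scale $\HH^{d-2}$ so that $\Ric=-\lambda$, using $\R^{d-2}$ instead if $d=3$ or $\lambda=0$. Its product with a small enough 2-sphere obeys both curvature bounds and has entropy $\sqrt{(d-3)\lambda}$.

If $h_d(\lambda,S)$ is larger than this, it equals $\eta(a)$ for a maximizing vector $a$. Since $-a$ is also admissible, $\tau(a)\ge0$. By Eq.~\ref{eq:spec}, the space $M_{\bar a}$ obeys both curvature bounds. By Eq.~\ref{eq:lower}, its entropy is at least $\eta(a)$.
\end{proof}

\subsection{The full spectrum for split solvable groups}

\begin{thm}\label{thm:split}
Let $M$ be a simply connected split solvable group with a left-invariant metric. Then there is $\bar a\in\R^n$, whose entries take at most two values, such that
\[
h(M)\le h(M_{\bar a})\qquad\text{and}\qquad\Lambda_k(M_{\bar a})\le\Lambda_k(M)\quad(1\le k\le d).
\]
So under any upper bounds on $\Lambda_1,\dots,\Lambda_d$, the optimal entropy bound for this class is the maximum over these models.
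\end{thm}

\begin{proof}
Use the notation of Lemma~\ref{lem:solv}. The sequence $\Lambda_k(M)$, with $\Lambda_0=0$, is concave in $k$. Also $\Lambda_d(M)\ge0$. If $\eta=0$, we may therefore take $\bar a=0$.

Otherwise let $\bar a$ be the averaged vector of Section~\ref{sec:models}. Then $h(M)\le\eta\le h(M_{\bar a})$. By Eq.~\ref{eq:spec}, $\Lambda_k(M_{\bar a})$ is affine on $[1,p+1]$ and on $[p+1,d]$. So by concavity it suffices to compare at $k=1$, $p+1$ and $d$. Lemma~\ref{lem:solv} handles $k=1$ and $k=d$. It remains to show that
\begin{equation}\label{eq:middle}
\Lambda_{p+1}(M)\ge|\bar a|^2+\eta\tau .
\end{equation}

\emph{Step 1: choosing a subalgebra.} Let $\fr l_0\subset v^\perp$ be the sum of the generalized eigenspaces of $\ad v|_{v^\perp}$ with nonpositive eigenvalue. It is a subalgebra of codimension $p$ in $v^\perp$. Let $\xi$ be a decomposable $p$-form on $v^\perp$ with kernel $\fr l_0$.

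Orbits of a connected unipotent linear group are closed \cite[\S3.1]{CG}. So $|\xi\circ\Ad x|$ attains its minimum over $x\in[G,G]$. At a minimizing $x$, put $\fr l=\Ad(x)^{-1}\fr l_0$. Choose an orthonormal basis $e_0=v,e_1,\dots,e_n$ of $\fr g$ such that $e_{p+1},\dots,e_n$ span $\fr l$. We claim that
\begin{equation}\label{eq:trace}
\sum_{j=1}^p\ip{[X,e_j]}{e_j}=\eta\ip vX\qquad(X\in\fr g).
\end{equation}

For $X\in[\fr g,\fr g]$, the left side is the derivative of $\log|\xi\circ\Ad(x\exp tX)|$ at $t=0$. So both sides vanish.

Next let $\fr c\subset\fr g$ be the generalized kernel of $\ad v$. It preserves each generalized eigenspace of $\ad v$. Its weights on $v^\perp/\fr l_0$ are exactly the $\alpha_i$ with $\alpha_i(v)>0$. If $X\in\Ad(x)^{-1}\fr c$, then $X$ normalizes $\fr l$, and the left side of Eq.~\ref{eq:trace} is the trace of $\ad X$ on $v^\perp/\fr l$. The $\alpha_i$ are $\Ad$-invariant, so this trace is $\eta\ip vX$ by Eq.~\ref{eq:rho}. Since $\fr g=\Ad(x)^{-1}\fr c+[\fr g,\fr g]$, the claim follows.

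\emph{Step 2: tracing the Ricci tensor.} Put $c_{ijk}=\ip{[e_i,e_j]}{e_k}$, and define $Z$ by $\ip ZX=\tr\ad X$. The Ricci formula \cite[7.38]{Be} reads
\[
-\Ric(X,X)=\tfrac12\sum_j|[X,e_j]|^2-\tfrac14\sum_{i,j}\ip{[e_i,e_j]}X^2+\tfrac12\tr\bigl((\ad X)^2\bigr)+\ip{[Z,X]}X .
\]
Let $t_i=1$ for $i\le p$, and $t_i=0$ otherwise. Summing over $X=e_0,\dots,e_p$ gives
\[
\Lambda_{p+1}(M)\ge\tfrac14\sum_{i,j,k}(t_i+t_j-t_k)c_{ijk}^2+\tfrac12\sum_{i\le p}\tr\bigl((\ad e_i)^2\bigr)+\sum_{i\le p}\ip{[Z,e_i]}{e_i}.
\]

Every term of the first sum is nonnegative, because $\fr l$ is a subalgebra. The terms $(0,j,j)$ and $(j,0,j)$ contribute $\frac12\sum_jc_{0jj}^2$. By Eq.~\ref{eq:trace}, $\sum_{j\le p}c_{0jj}=\eta$ and $\sum_{j>p}c_{0jj}=\tau-\eta$. So this contribution is at least $\frac12|\bar a|^2$.

Every term of the second sum is nonnegative, because the group is split. The term $i=0$ contributes $\frac12|a|^2\ge\frac12|\bar a|^2$. The third sum is $\eta\ip vZ=\eta\tau$, by Eq.~\ref{eq:trace}. This proves Eq.~\ref{eq:middle}.
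\end{proof}

\section{Exploring the new bounds}

\subsection{Evaluating the optimal exponent}

We derive Eq.~\ref{eq:closed}. Let $d\ge5$ and $0<\lambda\le S\le d\lambda$, and put $m=d-2$. Suppose a maximizing vector in Eq.~\ref{eq:hd} has $\eta>\sqrt{(d-3)\lambda}$. By Cauchy--Schwarz it has at least $m$ positive entries, and we may replace it by $\bar a$. If all entries are positive, then $\eta^2\le nS/d$. The constant vector with $|a|^2=S/d$ attains this value.

Otherwise $a=(\eta/m,\dots,\eta/m,-y)$ with $y\ge0$. The second constraint is an equality, since otherwise we could increase $\eta$ by moving $a$ along its sphere towards the constant vector. If the first constraint were strict, $y$ would have to minimize $y^2+(\eta-y)^2$. Then $y=\eta/2$ and $\eta^2\le4m\lambda/(m+4)\le(d-3)\lambda$, contrary to assumption. Hence
\[
\tau=\sqrt{S-\lambda},\qquad \eta^2/m+(\eta-\tau)^2=\lambda .
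\]
The larger root is the middle entry of Eq.~\ref{eq:closed}. Conversely, this root always gives an admissible vector $(\eta/m,\dots,\eta/m,\tau-\eta)$, so it never exceeds $h_d$.

\subsection{Weak anisotropy}

Separate the vectors in Eq.~\ref{eq:hd} whose entries are all positive from the rest. For every homogeneous space with $\lambda_1\ge0$, Theorem~\ref{thm:opt} then gives
\[
h(M)^2\le\max\Bigl\{(d-2)\lambda_1,\ (d-1)\frac{\lambda_1+\dots+\lambda_d}d\Bigr\}.
\]
So once the mean of the $\lambda_i$ is at least $\frac{d-2}{d-1}\lambda_1$, the BG exponent is valid with the worst eigenvalue replaced by the \emph{mean} eigenvalue. Hyperbolic space attains it.

For $a=(1+\epsilon,1,\dots,1)$, Eq.~\ref{eq:lower} and Lemma~\ref{lem:solv} give $h(M_a)=n+\epsilon$. Here $\lambda_1=(1+\epsilon)(n+\epsilon)$, and so
\[
\sqrt{n\lambda_1}-h(M_a)=\frac{n-1}2\,\epsilon+O(\epsilon^2),\qquad \delta=\frac{n^2-1}{\sqrt n}\,\epsilon+O(\epsilon^2).
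\]
The rate in Theorem~\ref{thm:all} therefore has the optimal order in $\delta$.

\subsection{Strong anisotropy}

For a unimodular solvable group, Lemma~\ref{lem:solv} has $\tau(a)=0$. Then $\eta(a)=\frac12\sum|a_i|$, and
\[
h(M)\le\tfrac12\sqrt{n\lambda_1}.
\]
This is half the exponent of $\eBG$. For even $n$, equality holds when half the entries of $a$ are $1$ and half are $-1$. That space has $\Ric=\operatorname{diag}(-n,0,\dots,0)$. This is the spectrum used in \cite[\S4.3]{BF1} to test the enhanced bound, where the gain over BG is a factor of order $t^{-n/2}$.

\section{Conclusion}

For homogeneous spaces, the Ricci eigenvalues above the lowest one improve the exponential rate of volume growth. Theorem~\ref{thm:all} gives such an improvement uniformly in the radius and the space. Theorem~\ref{thm:opt} determines the best exponent obtainable from lower bounds on the Ricci and scalar curvatures.

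Two things are not settled here. We have not optimized $C_d$ and $c_d$, so at small radii the bound of \cite{BF1} remains better where it applies. And we have proved the comparison for all the partial sums $\Lambda_k$ only for split solvable groups. We do not know whether it extends to all homogeneous spaces when the models are allowed compact factors.

\appendix
\section{Counterexample to $\vol(t)\le\eBG(t)$}

\begin{thm}\label{thm:counter}
Let $M$ be the homogeneous space $\R\times\R^p\times\R$ with metric
\[
ds^2=dz^2+e^{2z}|dx|^2+e^{-2z}dy^2 .
\]
For every fixed $t\ge2$,
\[
\liminf_{p\to\infty}\frac{\vol(t)}{\eBG(t)}\ge\frac{\sqrt t}{70}.
\]
\end{thm}

\begin{proof}
Write $\Omega_k$ for the area of the unit $k$-sphere.

\emph{Lower bound on the volume.} The coordinates $P=(z,x)$ describe $\HH^{p+1}$. Put $u=e^{-z}y$, so that the volume form is $d\!\vol_{\HH^{p+1}}\,du$. Suppose $P$ has hyperbolic distance $r\ge1$ from the origin. To reach $(P,y)$, follow the hyperbolic geodesic to $P$, and change $y$ at a constant rate during its last unit of length. There $z\ge z(P)-1$, so the path has length at most
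\[
r-1+\sqrt{1+e^2u^2}\le r+e^2u^2/2 .
\]
The ball of radius $t$ thus contains the set where $t-\frac1p\le r\le t-\frac1{2p}$ and $|u|\le e^{-1}p^{-1/2}$. Since $\coth\le2$ on $[1,\infty)$,
\begin{equation}\label{eq:cl}
\vol(t)\ge e^{-1}p^{-3/2}\,\Omega_p\sinh^p(t-1/p)\ge e^{-3}p^{-3/2}\,\Omega_p\sinh^pt .
\end{equation}

\emph{Upper bound on $\eBG$.} Here $n=p+1$. The Ricci eigenvalues in the $z$-, $x$- and $y$-directions are $-(p+1)$, $-(p-1)$ and $p-1$. For a unit vector $v$,
\[
\frac{\Ric(v,v)}n=-1+\frac2n\bigl(1-v_z^2+(p-1)v_y^2\bigr).
\]
By the product formula for the sine, $\log\sn(k,r)$ is concave in $k$ wherever $\sn$ is positive. Its derivative at $k=-1$ is $-\theta/2$, where $\theta=r\coth r-1\ge r-1$. Using the tangent line and $e^{-\theta}\sinh r\le e/2$, we get
\[
\eBG(t)\le\frac e2\,\Omega_{p+1}\int_0^tA_p(r)\sinh^pr\,dr ,
\]
where $A_p(r)$ is the spherical average of $\exp\bigl(\theta v_z^2-\theta(p-1)v_y^2\bigr)$.

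As $p\to\infty$, $v_z$ tends to zero in probability, and $\sqrt p\,v_y$ tends in law to a standard Gaussian. So $A_p\to(1+2\theta)^{-1/2}$ uniformly on $[0,t]$. On $[t-\frac12,t]$ this limit is at most $t^{-1/2}$. The rest of the integral is exponentially small in $p$ relative to $\sinh^pt$. Since $\int_0^t\sinh^pr\,dr\le p^{-1}\sinh^pt$,
\[
\eBG(t)\le(1+o(1))\,\frac{e\,\Omega_{p+1}\sinh^pt}{2p\sqrt t}.
\]
Combine this with Eq.~\ref{eq:cl} and $\Omega_{p+1}/\Omega_p\sim\sqrt{2\pi/p}$. The theorem follows because $2e^{-4}/\sqrt{2\pi}>1/70$.
\end{proof}

In particular, the constants $C_d$ in Theorem~\ref{thm:all} must tend to infinity. Also, since $\eBG(t)/\vol(t)\to1$ as $t\to0$, this ratio need not be nondecreasing. This answers the question of \cite[\S4.4.4]{BF1} for general homogeneous spaces.

The proof of \cite[Theorem 5]{BF1} uses the claim that $\Ric(\gamma_v'(r),\gamma_v'(r))$ has the same distribution at every time $r$. This holds when the isometry group is unimodular, because Liouville measure then descends to a flow-invariant measure on the space of directions modulo isometries. The group above is not unimodular. Along its geodesics, conservation of the $y$-momentum gives $v_y(r)=e^{z(r)}v_y(0)$, and the distribution changes. The example does not affect the finite-volume averaged bound of \cite[Theorem 2]{BF1} and \cite{Kw}.

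\end{document}
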